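# Quantized transport and localization in combined kicked rotor and quantum walk systems

Claude

*Autonomous unpublished manuscript*

## Abstract

A quantum walk in momentum space tends to make a kicked rotor ballistic, while the rotor tends to localize the walk. We determine which effect prevails, for any number of coin states and any analytic kick. We prove that the mean asymptotic speed, summed over the coin states, is always an integer. This integer counts normalizable Floquet solutions at complex quasi-momentum. If it vanishes and $\hbar/2\pi$ is Diophantine, the momentum variance grows at most like a power of $\log t$. For almost all parameters the variance is then bounded and the spectrum is pure point.

For the model of Ortega, Gorin and Hamilton, the integer vanishes exactly when the coin is not diagonal. This proves the localization they observed numerically, for every kick strength, every step size and almost every $\hbar$.

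Finally, we exhibit a family of three-step Hadamard walks which share one classical counterpart, and which give localization for some members and ballistic motion for another.

## 1. Introduction

Quantum interference can stop a classical diffusion process, and it can also speed it up. The kicked rotor (KR) is the standard example of the first effect [1,2], and the Hadamard quantum walk (QW) of the second. Ortega, Gorin and Hamilton [3] let the two act alternately on the same momentum coordinate. Their simulations indicate that localization survives. However, the variance exceeds the estimate based on the classical diffusion constant [4] by at least an order of magnitude, and most of their runs do not reach saturation. This leaves open whether the system localizes at all, and what decides it.

The rigorous localization results known to us concern systems without a coin or without a kick. Bourgain [5] treated a weakly kicked rotor. Shi and Wen [6] recently reached all couplings for the nearest-neighbour version of the lattice model of Ref. [2]. Jian, Shi and Yan [7] did so for monotone potentials. Two-state walks with linear or skew-shift phases were treated in Refs. [8,9] by $2\times2$ transfer matrices, which are unavailable once a kick couples all momenta.

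On the ballistic side, a winding number [10] or an odd time-reversal symmetry [11] is known to enforce transport. For linear phases the speed is the degree of a quasi-periodic cocycle, which is known to be quantized for SU(2) [12,13].

In this paper we give a criterion for ballistic transport which is both necessary and sufficient. It applies to quadratic phases, kicks of any strength and coins of any dimension. It also gives the exact speed, and for Diophantine $\hbar/2\pi$ it excludes every power law between localization and ballistic motion.

Sec. 2 states the general results for a rotor with internal states. Sec. 3 introduces the walks, and Sec. 4 evaluates the criterion for the combined systems. Sec. 5 contains our conclusions. The two general theorems are proved in the appendices.

## 2. Kicked rotor

### 2.1. Kicked rotor with internal states

We work on $\mathcal H=\ell^2(\mathbb Z)\otimes\mathbb C^d$ with basis $|n,\sigma\rangle$. The momentum is $\hat p=\hbar\hat n$, where $\hbar$ is the effective Planck constant. Multiplication by $u=e^{i\theta}$ raises $n$ by one.

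A *kick* is a real-analytic, $2\pi$-periodic function $W(\theta)$ with values in $U(d)$. Its $d\times d$ momentum blocks obey $\|W(m,n)\|\le Ce^{-4\gamma|m-n|}$ for some $\gamma>0$. We write $q$ for the winding number of $\det W$. The Floquet operator at quasi-momentum $\beta$ is

$$F=e^{-i\hbar(\hat n+\beta)^2/2}\,W. \tag{1}$$

Up to a constant phase it equals $F_x=e^{-i(\hbar\hat n^2/2+x\hat n)}W$ with $x=\hbar\beta$. Positive constants $C,c$ may change from line to line.

**Ensemble average.** We describe the spreading by

$$p_t(n)=\int_0^{2\pi}\frac{dx}{2\pi}\sum_{\sigma,\sigma'}|\langle n,\sigma'|F_x^t|0,\sigma\rangle|^2,\qquad \sum_n p_t(n)=d. \tag{2}$$

Raising the initial momentum by one unit shifts $x$ by $\hbar$. For irrational $\hbar/2\pi$, Eq. (2) is therefore also the average over initial momenta at any fixed $\beta$, as used in Ref. [3].

### 2.2. Ballistic channels

Consider the equation

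$$\psi=z\,w^{2\hat n+1}F_0\,\psi,\qquad 0<|w|<1,\quad |z|=1. \tag{3}$$

For $|w|=1$ it would be the eigenvalue equation of $F_x$, with $w^2=e^{-ix}$. For $|w|<1$, positive momenta are damped and negative ones are amplified. A wave that runs from $-\infty$ to $+\infty$ without reflection then becomes normalizable.

We define the **channel number** $\nu$ as the minimum, over $w$ and $z$, of the number of linearly independent solutions $\psi\in\mathcal H$ of Eq. (3).

**Theorem 1.** *For every kick and every real $\hbar$,*

$$\lim_{t\to\infty}\frac1t\sum_{n>0}n\,p_t(n)=\nu,\qquad \lim_{t\to\infty}\frac1t\sum_{n<0}|n|\,p_t(n)=\nu-q. \tag{4}$$

Thus, unless $\nu=q=0$, the Cauchy–Schwarz inequality gives $\sum_n n^2p_t(n)\ge(1+o(1))\,t^2/d$.

The proof is in Appendix A. It writes the speed as a Landauer conductance (compare Ref. [14]) and shows that the shot noise [15] vanishes, so that each channel is either open or closed. This is a relative of the reflectionless property in Kotani theory [16]. Herman's subharmonicity method [17], applied to the quasi-momentum, then counts the open channels.

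**Computing the channel number.** Let $P_+$ project on $\mathcal H_+=\{n\ge0\}$ and $P_-$ on $\mathcal H_-=\{n<0\}$. Set

$$\Lambda=zw^{2\hat n+1}e^{-i\hbar\hat n^2/2},\qquad \Lambda_\pm=\Lambda^{\pm1}P_\pm,$$

$$L(w)=P_++\Lambda_--W(\Lambda_++P_-). \tag{5}$$

The map $\psi\mapsto P_-\psi+P_+W\psi$ identifies the solutions of Eq. (3) with $\ker L$. The operators $\Lambda_\pm$ are compact, have norm $|w|$, and are analytic in $|w|<1$ and in $z\neq0$. Hence $L$ is a Fredholm operator with the index of the Toeplitz operator $P_-WP_-$, namely $q$.

We use the analytic Fredholm theorem [18]: in a connected analytic one-parameter family of Fredholm operators, the kernel has its minimal dimension outside a discrete set. Define

$$\mathcal N(W)=\{\psi\in\mathcal H_-:\ W\psi\in\mathcal H_+\}.$$

The kernel of $L(0)$ consists of the vectors $\psi+W\psi$ with $\psi\in\mathcal N(W)$, and its cokernel is $\mathcal N(W^*)$. In particular,

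$$\nu\le\dim\mathcal N(W). \tag{6}$$

### 2.3. Localization

We call $\hbar$ *Diophantine* if $\operatorname{dist}(l\hbar/2\pi,\mathbb Z)\ge c\,l^{-\tau_0}$ for some $c,\tau_0>0$ and all integers $l\ge1$. Almost every $\hbar$ is Diophantine, and so is $\hbar=1$ [19].

We call $F$ *localized* if its spectrum is pure point and, for some $\delta>0$,

$$\sup_t\|F^t(n,m)\|\le C_m\,e^{-|n|^\delta}\quad\text{for all } m,n. \tag{7}$$

All momentum moments of a finitely supported initial state then stay bounded.

**Theorem 2.** *Let $q=0$.*

*(a) If $\hbar$ is Diophantine and $\nu=0$, there is $A>0$ such that $\|\hat nF^t\psi_0\|\le C(\log t)^A$ for $t\ge2$. This holds for every $\beta$ and every finitely supported $\psi_0$, with $C$ depending on $\psi_0$.*

*(b) For such $\hbar$, the operator $F$ is localized for almost every $\beta$. For each fixed $\beta$, it is localized for almost every $\hbar>0$ at which $\nu=0$. In the last statement $W$ may depend on $\hbar$, provided it is jointly real analytic in $(\hbar,\theta)$.*

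The proof is in Appendix B. Besides Theorem 1, it uses fractional moments [20], the equidistribution of the skew-shift as in Ref. [21], and the elimination of double resonances [22]. For the last step we exploit that distant levels move with different slopes, as was done in Refs. [6,7].

## 3. Quantum walk

From here on $d=2$. A walk consists of coin operations $U_c=(c_{ij})\in U(2)$ and conditional shifts $S_\rho=\operatorname{diag}(u^\rho,u^{-\rho})$, with integer $\rho\ge1$. We determine the space $\mathcal N$ for two walks, both with $q=0$.

**Single-step walk.** The walk $S_\rho U_c$ will appear in the form

$$\tilde U=(1\oplus u^{-\rho})\,U_c\,(u^\rho\oplus1)=\begin{pmatrix}c_{11}u^\rho&c_{12}\\ c_{21}&c_{22}u^{-\rho}\end{pmatrix}. \tag{8}$$

Let $\psi\in\mathcal N(\tilde U)$ and $\chi=\tilde U\psi$. The second row gives $\chi_2\in\mathcal H_-\cap\mathcal H_+$, so $\chi_2=0$. The second row of $\psi=\tilde U^*\chi$ then gives $\psi_2=\bar c_{12}\chi_1$, which vanishes for the same reason. Hence $\mathcal N(\tilde U)=0$ if $c_{12}\ne0$. For a diagonal coin, $\dim\mathcal N(\tilde U)=\rho$.

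**Three-step walk.** Let $H=(\sigma_x+\sigma_z)/\sqrt2$ be the Hadamard coin, and define

$$U_\varphi=S_1He^{i\varphi\sigma_z}S_1HS_1=\begin{pmatrix}u^2\cos(\theta+\varphi)&i\sin(\theta+\varphi)\\ i\sin(\theta+\varphi)&u^{-2}\cos(\theta+\varphi)\end{pmatrix}. \tag{9}$$

With $\omega=e^{i\varphi}$, direct multiplication shows that $U_\varphi f=g$ for

$$f=\begin{pmatrix}1\\-u^2-2\omega^{-2}\end{pmatrix}\in\mathcal H_+,\qquad g=\frac1{\omega u}\begin{pmatrix}\omega^{-2}\\-2-\omega^{-2}u^{-2}\end{pmatrix}\in\mathcal H_-. \tag{10}$$

This pair is unique up to a factor. Indeed, for any such pair the first row of $f=U_\varphi^*g$ shows that $f_1$ has no positive Fourier modes, so it is constant. If $f_1=0$, then $g_1=i\sin(\theta+\varphi)f_2$ is a multiple of $u^{-1}$. Since $f_2$ is square integrable, this forces $f_2=0$.

Using $U_\varphi^*=\sigma_yU_\varphi\sigma_y$, we obtain

$$\mathcal N(U_\varphi^*)=\mathbb Cg,\qquad \mathcal N(U_\varphi)=\mathbb C\,\sigma_yg,\qquad U_\varphi\sigma_yg=\sigma_yf. \tag{11}$$

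## 4. Combination of kicked rotor and quantum walk

The rotor kick factorizes as

$$U_{\rm kick}=e^{-i(\kappa/\hbar)\cos\theta}=K_+K_-,\qquad K_\pm=\exp(-i\kappa u^{\pm1}/2\hbar).$$

The factor $K_+$ and its inverse preserve $\mathcal H_+$, and likewise $K_-$ and its inverse preserve $\mathcal H_-$. For any walk $U$ and $W=U_{\rm kick}U$, it follows that

$$\mathcal N(W)=K_-^{-1}\mathcal N(U),\qquad \mathcal N(W^*)=K_-\mathcal N(U^*). \tag{12}$$

### 4.1. Combination of KR and Hadamard QW

The system of Ref. [3] is

$$F_{\rm qw,kr}=S_\rho U_c\,U_{\rm free}^{1/2}\,U_{\rm kick}\,U_{\rm free}^{1/2},\qquad U_{\rm free}^{1/2}=e^{-i\hbar(\hat n+\beta)^2/4},$$

with $U_c=H$ and $\beta=0$. We allow any coin and any $\beta$.

The walk acts in the middle of the free motion, so we first bring the system to the form (1). A hop of length $\rho$ with midpoint $y-\beta$ collects the phase

$$\tfrac\hbar4\big[(y+\rho/2)^2+(y-\rho/2)^2\big]=\tfrac\hbar2y^2+\tfrac\hbar8\rho^2 .$$

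The coin commutes with $U_{\rm free}$ and $U_{\rm kick}$. With $\Omega=U_{\rm free}^{-1/2}(u^\rho\oplus1)$ we therefore find

$$\Omega^{-1}F_{\rm qw,kr}\,\Omega=e^{-i\hbar\rho^2/8}\,e^{-i\hbar(\hat n+\beta+\rho/2)^2/2}\,U_{\rm kick}\tilde U. \tag{13}$$

The unitary $\Omega$ changes $n$ by at most $\rho$, so it does not affect the statements of Theorems 1 and 2.

For a non-diagonal coin, Eqs. (6) and (12) give $\nu=0$ at every $\hbar$. For a diagonal coin they give $\nu\le\rho$. In that case the first component decouples and has index $\rho$, so $\nu=\rho$. We have proved the following.

**Corollary 3.** *Fix any $\kappa$ and $\rho$. For a non-diagonal coin, in particular the Hadamard coin:*

*(i) for every $\beta$, including $\beta=0$, the operator $F_{\rm qw,kr}$ is localized for almost every $\hbar$;*

*(ii) for every Diophantine $\hbar$, including $\hbar=1$, the momentum variance grows at most like a power of $\log t$ for every $\beta$, and the operator is localized for almost every $\beta$.*

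*For a diagonal coin the motion is ballistic, and both limits in Eq. (4) equal $\rho$.*

### 4.2. Combination of KR and a three-step QW

We now take $W=U_{\rm kick}U_\varphi$ in Eq. (1). By Eqs. (11) and (12), $L(0)$ has a one-dimensional kernel and cokernel for every $\varphi$. The bound (6) no longer decides the question.

**Corollary 4.** *For every $\kappa$ and $\hbar>0$, we have $\nu=0$ if $\sin2\varphi\ne0$, and $\nu=1$ if $\varphi=0$.*

**(i) Localizing phases.** Expanding Eq. (5) gives $L=L(0)+wL_1+O(w^3)$, where

$$L_1=\bar z\,e^{i\hbar/2}\,|{-1}\rangle\langle-1|-z\,W|0\rangle\langle0| .$$

The kernel of $L(0)$ is spanned by $\xi=K_-^{-1}\sigma_yg+K_+\sigma_yf$. The cokernel is spanned by $e=K_-g$, and $W^*e=K_+^{-1}f$.

The factors $K_+^{\pm1}$ do not change the $n=0$ component of a vector in $\mathcal H_+$. For $f$ this component is $f^{(0)}=(1,-2\omega^{-2})$. Hence

$$\langle e,L_1\xi\rangle={\rm const}\cdot\bar z-z\,\langle f^{(0)},\sigma_yf^{(0)}\rangle={\rm const}\cdot\bar z-4z\sin2\varphi .$$

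If $\sin2\varphi\ne0$, this is nonzero for some $|z|=1$. Then $L$ is invertible for small $w\neq0$, and $\nu=0$.

**(ii) The ballistic phase.** For $\varphi=0$ we have $\sigma_yW(-\theta)^{\mathsf T}\sigma_y=W(\theta)$, an odd time-reversal symmetry. We use the mod-2 index argument of Ref. [23]. Put

$$V_0=\Lambda_+^{1/2}+P_-,\qquad \tilde L=P_++\Lambda_--V_0WV_0 .$$

Then $V_0L=\tilde LV_0$, the operator $V_0$ is injective, and its range contains $\ker\tilde L$. So $L$ and $\tilde L$ have kernels of equal dimension for $w\ne0$.

The matrix $\sigma_y\tilde L$ is antisymmetric and has a one-dimensional kernel at $w=0$. For small $w$, its Schur complement with respect to this kernel is an antisymmetric $1\times1$ matrix, which is zero. The kernel thus persists for small $w$, and by the analytic Fredholm theorem for all $w$. Together with Eq. (6), this gives $\nu=1$. ∎

**Consequence for the localization length.** Ref. [3] obtains the diffusion constant by replacing the coin with a classical random choice. The phase $\varphi$ drops out of that description. Nevertheless, the system is ballistic at $\varphi=0$, while Theorem 2 applies for all small $\varphi\neq0$.

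The divergence can be bounded from below. At $\varphi=0$, Theorem 1 gives $\sum_n|n|p_t(n)\sim2t$, while $\sum_nn^2p_t(n)\le Ct^2$. So a fixed positive weight lies at $|n|\ge t/2$ for large $t$. Changing $\varphi$ changes $F^t$ by at most $|\varphi|t$ in norm. Taking $t$ to be a small multiple of $1/|\varphi|$, we obtain

$$\sup_t\sum_nn^2p_t(n)\ge c\,\varphi^{-2}\qquad\text{for small }\varphi\neq0 .$$

The saturation variance of such combined systems therefore cannot be bounded by any function of the classical diffusion constant.

## 5. Conclusions

The competition between a kicked rotor and a quantum walk is decided by integers. Either the mean speed is a positive integer, or the spreading is at most polylogarithmic for Diophantine $\hbar$ and stops for almost all parameters. The Hadamard system of Ref. [3] belongs to the second class at every kick strength. A single coin phase can move a system from one class to the other without changing its classical counterpart.

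Our proof gives no numerical value for the localization length, and the decay in Eq. (7) is presumably not optimal. At the single point $\hbar=1$, $\beta=0$ we prove polylogarithmic growth, but not boundedness. The random coins of Ref. [3] are not treated.

## Appendix A. Derivation of the quantized speed

Let $\mathcal F=zF_x$. The symbols $\mathbb E$ and $\mathbb P$ refer to uniformly distributed $x$ and $z$, with $|z|=1$. The family is covariant:

$$u^{-m}\mathcal F(x,z)u^m=\mathcal F\big(x+m\hbar,\ ze^{-i(mx+\hbar m^2/2)}\big), \tag{A.1}$$

and this change of parameters preserves $\mathbb P$. We write $\|\cdot\|_2$ for the Hilbert–Schmidt norm, $X(t)=F_x^{-t}XF_x^t$, and $B=e^{-\gamma|\hat n|}$. The flux through the origin is

$$\Phi=P_+(1)-P_+=W^*[P_+,W].$$

By the decay of $W$, the operator $B^{-1}\Phi B^{-1}$ is bounded, so $\Phi$ is trace class.

Both appendices use the following form of Kolmogorov's inequality.

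**Lemma 5.** *Let $\mathcal C(\zeta)$ be analytic in the unit disc, with $\|\mathcal C\|\le1$ and $\|\mathcal C(0)\|\le\frac12$. Suppose that $G=(1-\mathcal C)^{-1}$ has strong radial limits almost everywhere. Then the mean of $\|B_1GB_2\|^{1/2}$ over the circle is at most $C(\|B_1\|_2\|B_2\|_2)^{1/2}$.*

*Proof.* For a unit vector $e$, the function $h=\langle e,Ge\rangle$ has positive real part and $|h(0)|\le2$. Since $|h|^{1/2}\le\sqrt2\operatorname{Re}h^{1/2}$, the mean of $|h|^{1/2}$ is at most 2. By polarization, the mean of $|\langle e,Ge'\rangle|^{1/2}$ is at most $C(\|e\|\|e'\|)^{1/2}$ for all vectors $e,e'$.

Take $e=B_1^*\xi$ and $e'=B_2\xi'$, with independent standard Gaussian vectors $\xi,\xi'$. The Gaussian average of the left side is at least $c\|B_1GB_2\|^{1/2}$. That of the right side is at most $C(\|B_1\|_2\|B_2\|_2)^{1/2}$. ∎

### A.1. Velocity operator

Bounded covariant families carry the trace $\tau(X)=\mathbb E\sum_\sigma\langle0,\sigma|X|0,\sigma\rangle$, and $X\mapsto X(1)$ is unitary on $L^2(\tau)$. The displacement $\Delta_t=\hat n(t)-\hat n$ is the ergodic sum of the bounded covariant operator $\Delta_1=-iW^*W'$.

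By von Neumann's ergodic theorem, $\Delta_t/t$ converges in $L^2(\tau)$ to one and the same operator $Q$ as $t\to+\infty$ and as $t\to-\infty$. Moreover $\tau(Q)=\tau(\Delta_1)=q$. The family is uniformly bounded, so it also converges strongly on $L^2(\mathbb P;\mathcal H)$.

Finitely supported vectors form a core for $Q$. Hence [24, Thm. VIII.25]

$$\hat n(t)/N\to sQ\ \text{ in the strong resolvent sense, if }N\to\infty,\ t/N\to s. \tag{A.2}$$

The second moments of $p_t$ are $O(t^2)$. The limits in Eq. (4) therefore exist and equal $v_\pm=\tau(Q_\pm)$, where $Q_\pm$ are the positive and negative parts of $Q$. Since $v_+-v_-=q$, it remains to show $v_+=\nu$.

Adding a decoupled component with the kick $u^{-q}$ increases both $v_+$ and $\nu$ by $\max(-q,0)$. We may thus assume $q=0$.

### A.2. The lower bound $v_+\ge\nu$

Fix $x$ and $0<a<1$. Put $\mathcal D=a^{|2\hat n+1|}$, $\mathcal E=(1-\mathcal D^2)^{1/2}$ and $G=(1-z\mathcal DF_x)^{-1}$. For each $|z|=1$, the equation $\psi=za^{2\hat n+1}F_x\psi$ has at least $\nu$ independent solutions. With $f=\mathcal EP_-\psi$, each solution satisfies

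$$\psi=G\mathcal Ef,\qquad \langle\psi,\Phi\psi\rangle=\|P_-\psi\|^2-\|P_-F_x\psi\|^2=\|f\|^2 .$$

Choose a basis $\psi_i$ of solutions for which the $f_i$ are orthonormal. Let $\varrho$ be the $z$-average of $\sum_i|\psi_i\rangle\langle\psi_i|$. Then $\operatorname{Tr}\varrho\Phi\ge\nu$. Also $\varrho$ is bounded by the $z$-average of $G\mathcal E^2G^*$, which telescopes:

$$0\le\varrho\le\sum_{t\ge0}(\mathcal DF_x)^t(1-\mathcal D^2)(\mathcal DF_x)^{*t}=1 .$$

The equation for $\psi$ gives $(F_x\varrho F_x^*)(m,n)=a^{-2(m+n+1)}\varrho(m,n)$. A weak limit point as $a\to1$ is therefore an operator $0\le\varrho\le1$ that commutes with $F_x$ and has $\operatorname{Tr}\varrho\Phi\ge\nu$.

A stationary $\varrho$ carries the same flux through every cut and at every time. Summing over $N$ cuts and $t$ time steps gives

$$\nu Nt\le\operatorname{Tr}\varrho\,[h(t)-h],\qquad h=\min(\max(\hat n,0),N).$$

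Let $\chi$ project on $1\le n\le N$. The entries of $h(t)-h-\chi\Delta_t\chi$ decay exponentially away from $(0,0)$ and $(N,N)$. Its trace norm is thus bounded by a constant $C_t$, independent of $N$ and $x$. Hence

$$\nu Nt\le\operatorname{Tr}\chi(\Delta_t)_+\chi+C_t .$$

Averaging over $x$ and letting $N\to\infty$ gives $\nu\le\tau((\Delta_t/t)_+)$. The right side tends to $v_+$.

### A.3. Conductance and shot noise

For $0<r<1$ define the unitary operator

$$\mathcal S=\frac{\mathcal F-r}{1-r\mathcal F}=\sum_{t\ge0}\alpha_t\mathcal F^t,\qquad \alpha_0=-r,\quad \alpha_t=(1-r^2)r^{t-1}\ \ (t\ge1).$$

Let $1\ge T_1\ge T_2\ge\dots$ be the eigenvalues of the transmission operator $T=P_-\mathcal S^*P_+\mathcal SP_-$. By covariance, $\mathbb E\|P_+F_x^tP_-\|_2^2=\sum_{n>0}np_t(n)=v_+t+o(t)$. Therefore

$$\mathbb E\operatorname{Tr}T=\sum_{t\ge1}\alpha_t^2\,(v_+t+o(t))\to v_+\qquad(r\to1). \tag{A.3}$$

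We claim that

$$\mathbb E\operatorname{Tr}T(1-T)\to0\qquad(r\to1). \tag{A.4}$$

By unitarity, $\operatorname{Tr}T(1-T)=\|Y\|_2^2$ with $Y=P_+\mathcal S^*P_+\mathcal SP_-$. Expanding in $z$ gives

$$Y=\sum_{l\in\mathbb Z}\mathcal F^lY_l,\qquad Y_l=\sum_{t-s=l}\alpha_s\alpha_t\,P_+(l)P_+(t)P_- .$$

For $l>0$, unitarity gives $\sum_{t-s=l}\alpha_s\alpha_t=0$, so we may replace $P_+(t)$ by $-P_-(t)$. The terms with $s=0$ or $t=0$ then vanish for every $l$. What remains is a sum over $s,t\ge1$ of $\alpha_s\alpha_t\Pi_{s,t}$, where

$$\Pi_{s,t}=\begin{cases}-P_+(l)P_-(t)P_-,&l>0,\\ \ \ \,P_+(l)P_+(t)P_-,&l\le0.\end{cases}$$

In both cases the three signs alternate when the times $0,l,t$ are put in order. These products describe U-turns, and we show that they are rare:

$$\mathbb E\|\Pi_{s,t}\|_2^2=o(N),\qquad N=s+t\to\infty. \tag{A.5}$$

It suffices to consider sequences along which $l/N$ and $t/N$ converge. Write

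$$\frac1N\,\mathbb E\|\Pi_{s,t}\|_2^2=\int_{-\infty}^0d\mu\sum_\sigma\mathbb E\,\big\|\Pi_{s,t}|\lfloor\mu N\rfloor,\sigma\rangle\big\|^2 .$$

We have $\|e^{\gamma\hat n}F_x^te^{-\gamma\hat n}\|\le e^{C|t|}$. The integrand is thus at most $C\min(1,e^{2(C+\gamma\mu)N})$, so dominated convergence applies.

Use Eq. (A.1) to move the starting point to the origin. By Eq. (A.2), each projection $P_\pm(t')$ with $t'/N\to s'$ then converges strongly to the indicator of $\pm(\mu+s'Q)>0$. This holds except for countably many $\mu$ [24, Thm. VIII.24]. The product of the three indicators is zero, because a linear function of $s'$ cannot change sign twice. This proves Eq. (A.5).

Finally, $\sum_{t-s=l}\alpha_s\alpha_t\le1-r^2$ when the sum runs over $s,t\ge1$. Parseval's identity and the Cauchy–Schwarz inequality give

$$\mathbb E\|Y\|_2^2\le(1-r^2)^3\sum_{s,t\ge1}r^{s+t-2}\,\mathbb E\|\Pi_{s,t}\|_2^2\to0 .$$

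### A.4. Counting the open channels

We show that

$$\lim_{\delta\to0}\ \limsup_{r\to1}\ \mathbb P(T_{\nu+1}>1-\delta)=0. \tag{A.6}$$

**Decoupling.** Write $W_{+-}=P_+WP_-$, and similarly for the other blocks. Since $W_{--}$ has index zero, $W_{--}=U_-|W_{--}|$ with $U_-$ unitary on $\mathcal H_-$. Then

$$U_--W_{--}=U_-(1+|W_{--}|)^{-1}W_{+-}^*W_{+-}.$$

Consequently $W=(W_{++}\oplus U_-)+\Gamma B$, with $\Gamma$ Hilbert–Schmidt.

Let $L_r$ be the operator (5) with $\Lambda_\pm$ replaced by $r\Lambda_\pm$. Put $V=r\Lambda_++P_-$. Then

$$L_r=L_r^0-\Gamma BV,\qquad L_r^0=(1-rW_{++}\Lambda_+)\oplus(r\Lambda_--U_-).$$

The operator $L_r^0$ is invertible when $r|w|<1$. With $M=BV(L_r^0)^{-1}\Gamma$ we have $\dim\ker(1-M)=\dim\ker L_r$, and

$$L_r\xi=h\quad\Longrightarrow\quad(1-M)BV\xi=BV(L_r^0)^{-1}h. \tag{A.7}$$

The singular values of $M$ obey $s_i(M)\le CXe^{-ci}$, where $X=\|B^{1/2}(L_r^0)^{-1}\Gamma\|$. Apply Lemma 5 in the variable $w$, with $\mathcal C=rW_{++}\Lambda_+\oplus rU_-^{-1}\Lambda_-$. It shows that the mean of $X^{1/2}$ over $|w|=1$ is bounded uniformly in $r$ and $z$.

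**Subharmonicity.** By the analytic Fredholm theorem, there is $w_0$ in the disc such that $\dim\ker L(w_0)=\nu$ for all but finitely many $|z|=1$. Fix such a $z$. Choose $R$ of rank $\nu$ so that $1-M+R$ is invertible at $r=1$, $w=w_0$.

For $r<1$, the function $\Theta(w)=\det(1-M+R)$ is analytic in the disc and continuous on its closure. Its value at $w_0$ stays away from zero as $r\to1$.

Let $\varsigma$ be the infimum, over subspaces of dimension $\nu+1$, of the norm of $1-M$ restricted to the subspace. Each such subspace meets $\ker R$, so the lowest singular value of $1-M+R$ is at most $\varsigma$. The modulus of a determinant is the product of the singular values. Hence

$$|\Theta|\le\min(\varsigma,1)\prod_i\big(1+s_i(M-R)\big)\le\min(\varsigma,1)\,e^{C_z\log^2(2+X)} .$$

Now $\log|\Theta(w_0)|$ is at most the Poisson average of $\log|\Theta|$. So the mean of $\log^+(1/\varsigma)$ over $|w|=1$ stays bounded as $r\to1$.

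For $|w|=1$ we have $\Lambda W=zwF_x$, so averaging over $(w,z)$ is the same as $\mathbb E$. Markov's inequality in $w$ and dominated convergence in $z$ give

$$\lim_{\delta\to0}\ \limsup_{r\to1}\ \mathbb P(\varsigma\le\delta)=0. \tag{A.8}$$

**Open channels make $\varsigma$ small.** Let $|w|=1$ and $\mathcal F=\Lambda W$. For $f\in\mathcal H_-$ put $\phi=\sqrt{1-r^2}\,(1-r\mathcal F)^{-1}f$. Then

$$\phi=r\mathcal F\phi+\sqrt{1-r^2}\,f,\qquad \mathcal F\phi=r\phi+\sqrt{1-r^2}\,\mathcal Sf .$$

The $P_+$ parts of these relations give

$$\|P_+\mathcal Sf\|^2=\langle\phi,\Phi\phi\rangle\le C\|B\phi\|^2. \tag{A.9}$$

For $\xi=P_-\phi+P_+W\phi$, the same relations give $V\xi=\phi$ and $L_r\xi=-\sqrt{1-r^2}\,\Lambda_-\mathcal Sf$. By Eq. (A.7),

$$\|(1-M)B\phi\|\le Z\,\|P_-\mathcal Sf\|,\qquad Z=\sqrt{1-r^2}\,\|B(L_r^0)^{-1}P_-\|_2 .$$

Parseval's identity in $z$ gives $\mathbb EZ^2\le\|B\|_2^2$.

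Suppose $T_{\nu+1}>1-\delta\ge\frac12$. On a space of vectors $f$ of dimension $\nu+1$, we then have $\|B\phi\|\ge c\|f\|$ and $\|P_-\mathcal Sf\|\le\sqrt\delta\,\|f\|$. Thus $\varsigma\le CZ\sqrt\delta$, and Eq. (A.6) follows from Eq. (A.8).

### A.5. The upper bound $v_+\le\nu$

Let $Z'=\sqrt{1-r^2}\,\|B^{1/2}(1-r\mathcal F)^{-1}\|_2$, so that $\mathbb EZ'^2=\|B^{1/2}\|_2^2$. Equation (A.9) gives $T_i\le\min(1,CZ'^2e^{-ci})$. Hence $\operatorname{Tr}T\le C\log(2+Z')$, which is bounded in mean square uniformly in $r$. Now

$$\operatorname{Tr}T\le\nu+\delta^{-1}\operatorname{Tr}T(1-T)+\mathbf 1[T_{\nu+1}>1-\delta]\operatorname{Tr}T .$$

Take the average, let $r\to1$ and then $\delta\to0$. Equations (A.3), (A.4) and (A.6) give $v_+\le\nu$. This proves Theorem 1. ∎

## Appendix B. Derivation of the localization bounds

Let $\nu=q=0$, so that $\sum_n|n|p_t(n)=o(t)$ by Theorem 1. For an interval $I=[a,b)$, let $P_I$ be its projection and $F_I=P_IF_xP_I$. Define

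$$G_I=P_I(1-zF_I)^{-1},\qquad B_m=e^{-\gamma|\hat n-m|},\qquad g_I=\|B_bG_IB_a\|+\|B_aG_IB_b\| .$$

*Cutting* at $m$ means deleting all matrix elements between $n<m$ and $n\ge m$. The deleted part has the form $B_m\Gamma_mB_m$ with $\|\Gamma_m\|\le C$.

Let $G$ be the resolvent $(1-r\mathcal F)^{-1}$ of the whole line with any set of cuts, or of a finite interval, where $r=1$ is also allowed. Lemma 5 in the variable $z$ gives

$$\mathbb E\|B_mGB_{m'}\|^{1/2}\le C. \tag{B.1}$$

For an interval of length $N$ it also shows that $\|GB_m\|/\sqrt N$, $\|B_mG\|/\sqrt N$ and $\|G\|/N$ have bounded moments of order $\frac12$.

### B.1. Small transmission at one scale

Let $\epsilon=1-r$ and let $G$ be the uncut resolvent. Then

$$\bar p(n):=\mathbb E\|G(m+n,m)\|_2^2=\sum_tr^{2t}p_t(n),\qquad \sum_n|n|\,\bar p(n)=o(\epsilon^{-2}).$$

Also $\mathbb E\|B_NGB_0\|_2^2\le C\sum_le^{-\gamma|l|}\bar p(N+l)$. The average of this over $N_0\le N<2N_0$ is at most

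$$o(1)\,(\epsilon N_0)^{-2}+C\epsilon^{-1}e^{-\gamma N_0/2},$$

and the same holds for $B_0GB_N$. Let $\epsilon N_0$ tend to zero slowly enough. We obtain lengths $N\to\infty$ with $\epsilon N\to0$ for which both operators tend to zero in probability.

Let $G'$ be the resolvent with a cut at $0$, and $G''$ the one with cuts at $0$ and $N$. The resolvent identity gives

$$B_NG''B_0=(1-rzB_NG''B_N\Gamma_N)\,B_NGB_0\,(1-rz\Gamma_0B_0G'B_0).$$

The outer factors are bounded in probability by Eq. (B.1). So $B_NG_I(rz)B_0\to0$ in probability for $I=[0,N)$. Furthermore,

$$B_N[G_I(z)-G_I(rz)]B_0=\epsilon z\,B_NG_I(z)F_IG_I(rz)B_0$$

is $O(\epsilon N)$ in probability. The opposite direction is treated in the same way. Hence $g_{[0,N)}\to0$ in probability along this sequence, now at $|z|=1$.

### B.2. Exponential decay

Let $I=[a,b)$ and $J=[b,b')$. Put $G=G_{I\cup J}$ and $G_0=G_I+G_J$. Applying the resolvent identity twice gives

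$$B_{b'}GB_a=B_{b'}G_0B_a+(B_{b'}G_0B_b)\,\Xi\,(B_bG_0B_a),\qquad\|\Xi\|\le C(1+\|B_bGB_b\|).$$

On $I$ we have $B_{b'}=e^{-\gamma|J|}B_b$, and on $J$ we have $B_a=e^{-\gamma|I|}B_b$. The quantity $h_I=g_I+e^{-\gamma|I|}$ therefore satisfies

$$h_{I\cup J}\le C\,h_Ih_J\prod_{G_*\in\{G,G_I,G_J\}}(1+\|B_bG_*B_b\|).$$

By Eqs. (A.1) and (B.1), the sequence $C_0+\mathbb E\log h_{[0,N)}$ is subadditive for a suitable constant $C_0$. By Sec. B.1 and Eq. (B.1), it takes a negative value. Fekete's lemma then gives $\mathbb E\log h_{[0,\ell)}\le-2c\ell$ for all large $\ell$.

Since $\log h_{[0,\ell)}\ge-\gamma\ell$, the event $g_{[0,\ell)}\le e^{-c\ell}$ has probability at least $c/\gamma$. The event $\|G_{[0,\ell)}\|>\ell^2$ has probability $O(\ell^{-1/2})$. So there is $\eta>0$ such that, for all large $\ell$,

$$\mathbb P\big(g_{[0,\ell)}\le e^{-c\ell},\ \|G_{[0,\ell)}\|\le\ell^2\big)\ge\eta. \tag{B.2}$$

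### B.3. Barriers at all quasi-energies

Write $z=e^{iy}$ and divide the $(x,y)$ torus into squares of side about $\ell^{-4}$. In one of them, the event (B.2) has relative measure at least $\eta$.

Consider the complex polydisc around this square whose radius is ten times the side. There $zF_{[0,\ell)}$ varies by $O(\ell^{-3})$, so $G_{[0,\ell)}$ is analytic and bounded by $2\ell^2$.

We use the two-constants theorem in the following form. Suppose an analytic function on a disc is bounded by 1, and is bounded by $\varepsilon$ on a fraction $\eta/2$ of a central real segment. Then it is bounded by $\varepsilon^{\eta'}$ on a smaller concentric disc, where $\eta'>0$ depends only on $\eta$ and the ratios of the lengths.

By Fubini's theorem we may apply this to the matrix elements of $B_\ell G_{[0,\ell)}B_0$ and $B_0G_{[0,\ell)}B_\ell$ between unit vectors, first in $x$ and then in $y$. With a smaller $c$, we obtain

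$$g_I\le e^{-c\ell},\qquad\|G_I\|\le2\ell^2 \tag{B.3}$$

for $I=[0,\ell)$, for all $(x,\arg z)$ in the square, and for $1-\ell^{-5}\le|z|\le1$. We call an interval of length $\ell$ that satisfies Eq. (B.3) a *barrier*.

Now let $\hbar$ be Diophantine. By van der Corput's inequality and the Erdős–Turán–Koksma inequality [25], any $N$ consecutive points of the orbit (A.1) have discrepancy at most $CN^{-c}$, uniformly in the starting point. The orbit therefore visits the square within a number of steps polynomial in $\ell$.

Hence there is $A$ with the following property. *For all large $\ell$, all $x$ and all $1-\ell^{-5}\le|z|\le1$, every interval of length $\ell^A$ contains a barrier.*

### B.4. Cutting a solution at two barriers

Let $J$ consist of a barrier $I_1$, a middle part $J^\circ$ of length at least $\ell$, and a barrier $I_2$. Let $\psi$ be polynomially bounded, with $f=(1-zF_x)\psi$ supported in $J^\circ$. Define

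$$\psi'=P_{J^\circ}\psi+(G_{I_1}+G_{I_2})\,zF_xP_{J^\circ}\psi .$$

This vector is supported in $J$ and agrees with $\psi$ on $J^\circ$. With a smaller $c$, we claim that

$$\|(1-zF_x)\psi'-f\|\le Ce^{-c\ell}\,\|e^{-\gamma\operatorname{dist}(\hat n,J)}\psi\|. \tag{B.4}$$

Consider the right barrier $I_2=[a,b)$. The left one is symmetric.

(i) On $I_2$ the equation holds by construction, except for hops from $I_1$. These have length at least $\ell$.

(ii) On $n\ge b$ the error is at most $C\|B_b\psi'\|$. The part of $\psi'$ left of $a$ is suppressed by $e^{-\gamma\ell}$. The part on $I_2$ contains the factor $B_bG_{I_2}B_a$.

(iii) On $J^\circ$, the error coming from the right is at most $C\|B_aP_{n\ge a}(\psi-\psi')\|$. The part with $n\ge b$ is suppressed by $e^{-\gamma\ell}$. On $I_2$ we have $\psi-\psi'=G_{I_2}zF_x(1-P_{J^\circ}-P_{I_2})\psi$. Sources at $n\ge b$ produce the factor $B_aG_{I_2}B_b$, and sources left of $J^\circ$ need hops of length at least $\ell$.

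By Eq. (B.3), each of these terms obeys the bound (B.4).

### B.5. Proof of Theorem 2(a)

Let $\|\psi_0\|=1$ and let $t$ be large. Take $|z|=1-1/t$ and $\ell=\lceil C_1\log t\rceil$. The vector $\psi=(1-zF_x)^{-1}\psi_0$ has norm at most $t$.

By Sec. B.3, we can choose $J\subset[-N,N]$, with $N=O(\ell^A)$, so that $J^\circ$ contains the support of $\psi_0$. Equation (B.4) gives $\|\psi-\psi'\|\le Ct^2e^{-c\ell}$. Cauchy's formula in $z$ then yields

$$\|P_{|n|>N}F_x^t\psi_0\|\le Ct^2e^{-c\ell}.$$

Since $\|\hat n^2F_x^t\psi_0\|\le Ct^2$, we obtain $\|\hat nF_x^t\psi_0\|^2\le N^2+Ct^4e^{-c\ell}$. Choosing $C_1\ge4/c$ proves (a).

### B.6. Proof of Theorem 2(b)

**Double resonances.** Consider intervals $J_1\subset[-N,N]$ and $J_2\subset\pm[3N,6N]$. Call the pair *resonant* if, for some $|z|=1$, both $\|G_{J_1}\|$ and $\|G_{J_2}\|$ exceed $N^{14}$. The tensor product of the two approximate eigenvectors then gives

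$$\|(1-\mathcal C)^{-1}\|\ge N^{14}/2,\qquad\mathcal C=F_{J_2}\otimes\overline{F_{J_1}} .$$

The operator $\mathcal C$ does not depend on $z$. Let $s$ be the varying parameter, either $x$ or $\hbar$, restricted to a small interval. In the phases of $\mathcal C$, the parameter is multiplied by

$$n-m\qquad\text{or}\qquad\tfrac12[(n+\beta)^2-(m+\beta)^2],\qquad n\in J_2,\ m\in J_1 .$$

For large $N$, these numbers have a fixed sign and modulus at least $N$. An analytic dependence of $W$ on $s$ changes norms by at most $e^{C|\operatorname{Im}s|}$. So $\mathcal C$ continues analytically to a half-disc over the interval, where $\|\mathcal C\|\le e^{-N|\operatorname{Im}s|/2}$.

Map this half-disc conformally to the unit disc. On the middle half of the interval, harmonic measure is comparable to length. Since $\mathcal C$ has dimension $O(N^2)$, Lemma 5 bounds the measure of the resonant parameters there by $CN\cdot N^{-7}$.

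There are $O(N^4)$ pairs of intervals, and $\sum_NN^{-2}<\infty$. By the Borel–Cantelli lemma, for almost every $s$ there are no resonant pairs once $N$ is large. Fix such a parameter, with $\hbar$ Diophantine and $\nu=0$.

**Decay.** Let $\psi$ solve $zF_x\psi=\psi$ with $|z|=1$ and $\|(1+|\hat n|)^{-1}\psi\|=1$. Take $\ell=\lfloor(N/4)^{1/A}\rfloor$. By Sec. B.3, we can choose $J_1,J_2$ as above, bounded by barriers, with

$$J_1^\circ\supset[-N/2,N/2],\qquad J_2^\circ\supset\pm[4N,5N].$$

At least one of them, say $J$, has $\|G_J\|\le N^{14}$. Equation (B.4) then gives $\|P_{J^\circ}\psi\|\le\|\psi'\|\le CN^{15}e^{-c\ell}$. On the other interval $\psi$ is $O(N)$. Hence

$$\|\psi(m)\|\,\|\psi(n)\|\le CN^{16}e^{-c\ell}\qquad\text{for } |m|\le N/2,\quad 4N\le|n|\le5N, \tag{B.5}$$

uniformly in $\psi$ and $z$.

The generalized eigenfunction expansion [26] provides a finite measure $\mu$ and solutions of $F_x\psi_{\lambda,i}=\lambda\psi_{\lambda,i}$ such that

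$$F_x^t(n,m)=\int\lambda^t\sum_i\psi_{\lambda,i}(n)\psi_{\lambda,i}(m)^*\,d\mu(\lambda),\qquad\sum_i\|(1+|\hat n|)^{-1}\psi_{\lambda,i}\|^2=1 .$$

Inserting Eq. (B.5) with $N=\lfloor|n|/4\rfloor$ gives Eq. (7) for any $\delta<1/A$. The orbit of every basis vector is therefore precompact, so the spectrum is pure point. ∎

## References

[1] G. Casati, B. V. Chirikov, F. M. Izrailev, J. Ford, Lecture Notes in Physics 93 (1979) 334.

[2] S. Fishman, D. R. Grempel, R. E. Prange, Phys. Rev. Lett. 49 (1982) 509.

[3] A. Ortega, T. Gorin, C. S. Hamilton, arXiv:2011.11813.

[4] B. V. Chirikov, D. L. Shepelyansky, Radiofizika 29 (1986) 1041.

[5] J. Bourgain, Ann. of Math. 156 (2002) 249.

[6] Y. Shi, L. Wen, arXiv:2611.18320.

[7] W. Jian, Y. Shi, D. Yan, arXiv:2612.36474.

[8] H. Krüger, Int. Math. Res. Not. (2013) 4135.

[9] C. Cedzich, A. H. Werner, Commun. Math. Phys. 387 (2021) 1257.

[10] D. Gross, V. Nesme, H. Vogts, R. F. Werner, arXiv:0910.3675.

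[11] A. Bols, C. Cedzich, arXiv:2203.05474.

[12] K. Frączek, arXiv:math/0002120.

[13] N. Karaliolios, arXiv:1505.04562.

[14] L. Bruneau, V. Jakšić, Y. Last, C.-A. Pillet, arXiv:1504.07285.

[15] M. Büttiker, Phys. Rev. Lett. 65 (1990) 2901.

[16] S. Kotani, in *Stochastic Analysis*, North-Holland, 1984, p. 225; J. Breuer, E. Ryckman, B. Simon, arXiv:0905.3724.

[17] M. R. Herman, Comment. Math. Helv. 58 (1983) 453.

[18] I. Gohberg, S. Goldberg, M. A. Kaashoek, *Classes of Linear Operators I*, Birkhäuser, 1990.

[19] K. Mahler, Indag. Math. 15 (1953) 30.

[20] M. Aizenman, A. Elgart, S. Naboko, J. Schenker, G. Stolz, Invent. Math. 163 (2006) 343.

[21] R. Han, S. Jitomirskaya, Anal. PDE 12 (2019) 867.

[22] J. Bourgain, M. Goldstein, Ann. of Math. 152 (2000) 835.

[23] M. F. Atiyah, I. M. Singer, Publ. Math. IHÉS 37 (1969) 5.

[24] M. Reed, B. Simon, *Methods of Modern Mathematical Physics I*, Academic Press, 1980.

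[25] L. Kuipers, H. Niederreiter, *Uniform Distribution of Sequences*, Wiley, 1974.

[26] Yu. M. Berezanskii, *Expansions in Eigenfunctions of Selfadjoint Operators*, AMS, 1968.
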